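# The non-abelian open superstring effective action and its BPS configurations to all orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koerber and Sevrin obtained the non-abelian open superstring effective action at low orders by assuming that stable holomorphic bundles deform to solutions. We construct the bosonic action and its BPS equations together, to all orders in $\alpha'$. A recursion on words in covariant derivatives, built from a Drinfeld associator, yields a local two-form $\mathcal F=F+O(\alpha'^2)$. The equations of motion hold whenever $\mathcal F$ takes values in $su(p)$, $g_2$ or $spin(7)$. For the Knizhnik-Zamolodchikov associator the action reproduces all gluon disk amplitudes. Other associators give free parameters at every odd order from $\alpha'^3$ on, and at every even order from $\alpha'^8$ on.

## 1. Introduction

When derivatives of the fieldstrength are neglected, a single D-brane is described by the Born-Infeld action [1]. For a stack of branes this approximation is not available, because a commutator of fieldstrengths is itself a derivative term. Two strategies have been pushed furthest.

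The first uses BPS configurations. Following the abelian analysis of [2], Koerber and Sevrin required holomorphic bundles obeying a deformed Donaldson-Uhlenbeck-Yau (DUY) condition to solve the equations of motion. This gave the action through $\alpha'^3$, with one free parameter [3], and then through $\alpha'^4$ [4]. They suggested that the requirement leaves one parameter at each odd order and none at even orders. The existence of the deformed configurations was their ansatz. To our knowledge, the non-abelian BPS equations have not been constructed beyond $\alpha'^4$.

The second strategy matches amplitudes. It confirmed the $\alpha'^3$ terms and gave all terms with five fieldstrengths [5]. The disk amplitudes are known at any multiplicity [6], and the Drinfeld associator generates their expansion [7]. Realizing a suggestion of [8], Jejjala recently constructed the bosonic action to all orders by subtracting exchange diagrams from these amplitudes. He made it explicit through $\alpha'^5$ and tested it on constant Cartan backgrounds [9].

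Here we deform the field equations directly, without using amplitudes as input, and the BPS equations are deformed with them. All series in $\alpha'$ are formal.

**Theorem.** *Let $d\ge4$ and let $\Phi$ be an associator (section 3.1). There are a real single-trace lagrangian and an anti-hermitian two-form,*
$$\mathcal L_\Phi=\tfrac14\,\mathrm{tr}\,F_{\mu\nu}F_{\nu\mu}+O(\alpha'^2),\qquad \mathcal F_{\mu\nu}=F_{\mu\nu}+O(\alpha'^2),$$
*both $O(d)$-covariant and, at each order, polynomial in $F$ and its covariant derivatives, with the following properties.*

*(a) Let $\mathfrak h\subset so(d)$ be a subalgebra for which $F\in\mathfrak h$ implies the Yang-Mills equation through the Bianchi identity. Then $\mathcal F\in\mathfrak h$ implies the equations of motion of $\mathcal L_\Phi$.*

*(b) For $\mathfrak h=su(p)$ and $d=2p\ge6$, a local $U(p)$-covariant redefinition $A\to A'$ turns this condition into*
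$$F'_{\alpha\beta}=F'_{\bar\alpha\bar\beta}=0,\qquad \mathcal F_{\alpha\bar\alpha}=0 .$$

*(c) For $\Phi=\Phi_{KZ}$, the tree amplitudes of $\mathcal L_\Phi$ are the gluon disk amplitudes of the open superstring, at every multiplicity and order.*

*(d) Varying $\Phi$ with the lower orders fixed gives at least one free parameter at each odd order $n\ge3$, and at least $\lfloor (n-2)/6\rfloor$ at each even order $n\ge 8$. Field redefinitions do not remove them.*

Several tools are borrowed. Yang-Mills theory is treated as an algebra with relations, as in [10]. The antisymmetric part of the cocycle in section 2 is the cobracket that Bordemann, Enriquez and Hofer put on a free Lie algebra [11]. Our use of coinvariants adapts the quantization methods of Etingof, Kazhdan and Ševera [12]. Related views of color-kinematics duality appear in [13]. The new starting point is that this cocycle respects both the Yang-Mills and the BPS equations.

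Section 2 establishes that fact. Section 3 builds the deformation, and section 4 tests it at order $\alpha'^2$. Sections 5 and 6 prove (c) and (d), and section 7 compares with earlier work. Three appendices contain the supporting proofs.

## 2. The leading order: a braiding in Yang-Mills

We work in flat Euclidean space with anti-hermitian gauge fields. Let $T$ be the free complex algebra on $X_1,\dots,X_d$, and let $T_+$ be the span of its non-empty words. A gauge field represents $T$ by $X_\mu=\partial_\mu+A_\mu$. We write
$$D_\mu=[X_\mu,\cdot\,],\qquad F_{\mu\nu}=[X_\mu,X_\nu],\qquad E_\mu=D_\nu F_{\nu\mu}.$$

Let $s_\mu$ be the *shift* derivation, $s_\mu X_\nu=\delta_{\mu\nu}$. The Poincaré-Birkhoff-Witt theorem gives $T\cong T^0\otimes\mathbb C[X]$. Here $T^0$ is generated by $F$ and its covariant derivatives, $\mathbb C[X]$ stands for symmetrized monomials, and $s_\mu$ differentiates the second factor. So the gauge covariant polynomials are the shift invariant ones, and the $s_\mu$ obey an $O(d)$-covariant Poincaré lemma. The same holds in the quotients of $T$ used below.

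The Yang-Mills equation is the ideal $I_{YM}$ generated by the $E_\mu$. The condition $F\in\mathfrak h$ is the ideal $I_{\mathfrak h}$ generated by the $\xi_{\mu\nu}F_{\mu\nu}$ with $\xi\perp\mathfrak h$. The hypothesis in (a) means $I_{YM}\subset I_{\mathfrak h}$. It holds for $su(p)$, $g_2$ and $spin(7)$ [14, 3].

Let $\mathfrak g\subset T$ be the free Lie algebra and $\mathfrak n=[\mathfrak g,\mathfrak g]$. Put $\Delta x=x\otimes1+1\otimes x$ and $\Omega=X_\nu\otimes X_\nu$. Define a cocycle $c:\mathfrak g\to\mathfrak n\otimes\mathfrak g$ by
$$c(X_\mu)=F_{\mu\nu}\otimes X_\nu,\qquad c([x,y])=[\Delta x,c(y)]-[\Delta y,c(x)].\tag{2.1}$$
On the generators, and hence everywhere,
$$c(x)_{12}+c(x)_{21}=[\Delta x,\Omega].\tag{2.2}$$
Using the Jacobi identity in (2.1) gives
$$\begin{aligned}c(F_{\mu\nu})&=[F_{\mu\nu},X_\lambda]\otimes X_\lambda+F_{\mu\lambda}\otimes F_{\lambda\nu}-F_{\lambda\nu}\otimes F_{\mu\lambda},\\ c(E_\mu)&=[E_\mu,X_\lambda]\otimes X_\lambda+E_\lambda\otimes F_{\lambda\mu}-F_{\lambda\mu}\otimes E_\lambda .\end{aligned}\tag{2.3}$$
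In the second line, the terms $F\otimes DF$, $DF\otimes F$ and $[F,F]\otimes X$ have cancelled in pairs.

Thus $c$ descends to the quotient by $I_{YM}$. The $F\otimes F$ terms in the first line form a commutator in $so(d)$, so $c$ also descends to the quotient by $I_{\mathfrak h}$, for every subalgebra $\mathfrak h$. We call these ideals *admissible*.

By a *module* we mean a $\mathfrak g$-module $V$ with a coaction $\rho:V\to\mathfrak n\otimes V$ which, viewed as an element $r$ of $\mathfrak n\otimes\mathrm{End}\,V$, satisfies
$$[r,\Delta x]=c(x),\qquad C_{01;2}:=[r_{02},r_{12}]+((c\otimes1)r)_{012}+[\Omega_{01},r_{02}]=0.\tag{2.4}$$
Actions and coactions add on tensor products, and morphisms commute with both. On a tensor product of modules we define
$$t_{ij}=\Omega_{ij}+r_{ij}+r_{ji}.$$

On $T$ we take left multiplication as the action and set $\rho(1)=0$. Writing $\rho(a)=a'\otimes a''$, with a sum understood, this gives
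$$\begin{aligned}\rho(X_\mu a)&=[X_\mu,a']\otimes a''+a'\otimes X_\mu a''+F_{\mu\nu}\otimes X_\nu a,\\ t(a\otimes b)&=X_\nu a\otimes X_\nu b+a''\otimes a'b+b'a\otimes b''.\end{aligned}\tag{2.5}$$

**Lemma 1.** *$T$ and $T_+$ are modules. On any tensor product of modules, the $t_{ij}$ commute with the diagonal action of $\mathfrak g$, and $[t_{12},t_{34}]=[t_{12},t_{13}+t_{23}]=0$.*

The proof is in appendix A.

## 3. Deforming the equations

### 3.1 Two commuting sets of operations

By an *associator* we mean a real series $\Phi(x,y)$ in non-commuting variables with three properties. It equals $1$ when $x$ and $y$ commute, it obeys $\Phi(y,x)=\Phi(x,y)^{-1}$, and it solves the pentagon equation
$$\Phi_{0,1,2}\,\Phi_{0,12,3}\,\Phi_{1,2,3}=\Phi_{01,2,3}\,\Phi_{0,1,23}\tag{3.1}$$
modulo the relations of lemma 1. Here $\Phi_{0,12,3}=\Phi(\hbar t_{01}+\hbar t_{02},\hbar t_{13}+\hbar t_{23})$, and so on, with
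$$\hbar=-2\alpha'.$$
Everything below is homogeneous if $\hbar$ is given degree $-2$.

The basic example [15] comes from the solution of $\Psi'=\Psi\,\big(\frac xz+\frac y{z-1}\big)$ with $\Psi\sim z^x$ at $z=0$. At $z=1$ it behaves as $\Phi_{KZ}\,(1-z)^y$, where $\Phi_{KZ}=1+\zeta(2)[x,y]+\dots$

Write $\langle V\rangle=V/\mathfrak nV$. Take a morphism $\beta:V_1\to U\otimes V_1'$ and a functional $\eta$ on $\langle U\rangle$. Similarly take $\beta':V_2\to V_2'\otimes U'$ and $\eta'$. They define a *left* and a *right operation* on $\langle V_1\otimes V_2\rangle$:
$$\mathsf L=(\eta\otimes1\otimes1)\,\Phi^{-1}_{0,1,2}\,(\beta\otimes1),\qquad \mathsf R=(1\otimes1\otimes\eta')\,\Phi_{1,2,3}\,(1\otimes\beta').$$
Each commutes with morphisms applied in the other slot.

**Lemma 2.** *Left operations commute with right operations.*

*Proof.* Between $\beta\otimes\beta'$ and $\eta\otimes\eta'$, the product $\mathsf{RL}$ contains $\Phi_{1,2,3}\Phi^{-1}_{0,1,23}$, while $\mathsf{LR}$ contains $\Phi^{-1}_{0,1,2}\Phi_{01,2,3}$. By (3.1) these differ by a final factor $\Phi_{0,12,3}$. On $\langle U\rangle\otimes\langle V_1'\otimes V_2'\rangle\otimes\langle U'\rangle$ the $r$-terms in its arguments vanish, since $r$ has a leg in $\mathfrak n$. The remaining $\Omega$-terms commute, so this factor is $1$. ∎

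### 3.2 The recursion

For $b\in\mathbb C^d$, let $B_b$ be the quotient of $(T\otimes T)[[\hbar]]$ by the images of the $\Delta X_\mu-b_\mu$. We identify it with $T[[\hbar]]$ through $a\mapsto[1\otimes a]$. In $B_0$ one has $[a_1\otimes a_2]=S(a_1)a_2$, where $S$ reverses words and sends $X\to-X$.

We use the morphism $T_+\to T_+\otimes T$ with $X_\nu\mapsto X_\nu\otimes1$, and the functional $\eta_\mu$ that extracts the coefficient of the word $X_\mu$. The resulting left operation is
$$K_{\mu\nu}\,a=\big[(\eta_\mu\otimes1\otimes1)\,\Phi^{-1}_{0,1,2}\,(X_\nu\otimes1\otimes a)\big]=\delta_{\mu\nu}a+O(\hbar^2).\tag{3.2}$$
Inverting it and applying minus the inclusion $T_+\subset T$ gives operators $\hat X_\mu$ on each $B_b$. On $B_0$ they are $\hat X_\mu=X_\nu(K^{-1})_{\nu\mu}$, a deformation of left multiplication.

The mirror construction gives a deformation $\check X_\mu$ of right multiplication. By lemma 2, $[\hat X_\mu,\check X_\nu]=0$. Both $w\mapsto w(\hat X)1$ and $w\mapsto w(\check X)1$ are bijections $T[[\hbar]]\to B_0$. Hence every operator commuting with the $\check X_\mu$ is $w(\hat X)$ for a unique $w$.

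Let $\mathcal Q$ be the inverse of $w\mapsto w(\hat X)1$. Since $X_\nu=\hat X_\mu K_{\mu\nu}$, it is given by
$$\boxed{\ \mathcal Q(1)=1,\qquad \mathcal Q(X_\nu a)=X_\mu\,\mathcal Q(K_{\mu\nu}\,a).\ }\tag{3.3}$$
The recursion terminates at each order in $\hbar$.

**Proposition 3.** *If $I$ is admissible, then $\hat I=\mathcal Q(I[[\hbar]])$ is a two-sided ideal, and $\hbar w\in\hat I$ implies $w\in\hat I$.*

*Proof.* Since $c$ descends to the quotient, so do $t$, $\hat X$ and $\check X$. By definition, $w\in\hat I$ means that $w(\hat X)$ kills $1$ in $(T/I)[[\hbar]]$. The vector $1$ generates this space under the $\check X_\mu$, which commute with $w(\hat X)$. So $\hat I$ is the annihilator of the whole space, and both statements follow. ∎

Subtracting order by order, we see that any elements of $\hat I$ whose leading terms generate $I$ will generate $\hat I$. Moreover $I_{YM}\subset I_{\mathfrak h}$ implies $\hat I_{YM}\subset\hat I_{\mathfrak h}$.

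### 3.3 Gauge covariance

The polynomials $\mathcal Q(E_\mu)$ still contain bare $X$'s. A change of variables removes them.

**Proposition 4.** *There are $O(d)$-covariant generators $Y_\mu=X_\mu+O(\hbar^2)$ such that every $\hat I$ is invariant under shifts of $Y$.*

*Proof.* Use the morphism $T\to T\otimes T$ with $1\mapsto1\otimes1$, and the character $X\mapsto b$. They give invertible left and right operations $\Theta_b,\Theta'_b:B_{b+b'}\to B_{b'}$, which preserve every $I$.

The operator $\Theta_b\,w(\hat X)\,\Theta_b^{-1}$ on $B_0$ commutes with $\check X$, so it equals $\theta_b(w)(\hat X)$ for an automorphism $\theta_b$. Conjugating with $\Theta'_{b'}$ shows that the same formula holds on $B_{b'}$, and that $\hat I$ is the annihilator of $B_{b'}/I$. Therefore $\theta_b$ preserves every $\hat I$.

We have $\theta_b(X)=X-b+O(\hbar^2)$. Also $\theta_0=1$, because $\Phi(x,0)=1$. The operator $\Theta_b\Theta_{b'}\Theta_{b+b'}^{-1}$ commutes with $\check X$, so $\theta_b\theta_{b'}=\theta_{b+b'}$ up to an inner automorphism. Differentiating gives derivations
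$$\hat s_\mu=-\frac{\partial\theta_b}{\partial b_\mu}\Big|_{b=0}=s_\mu+O(\hbar^2),\qquad[\hat s_\mu,\hat s_\nu]=\mathrm{ad}\,R_{\mu\nu}.$$

By the Jacobi identity, $\hat s_{[\lambda}R_{\mu\nu]}$ is central. It has odd degree, so it vanishes. The leading term of $R$ is thus closed, and the Poincaré lemma lets us remove it by $\hat s_\mu\to\hat s_\mu+\mathrm{ad}\,y_\mu$. Iterating makes the $\hat s_\mu$ commute, and they still preserve every $\hat I$. The Poincaré lemma then solves $\hat s_\mu Y_\nu=\delta_{\mu\nu}$ order by order. ∎

Modulo commutators all $t_{ij}$ commute, so there $Y=X$.

We now take $Y_\mu=\partial_\mu+A_\mu$ as the physical covariant derivative. With $\mathsf y_\mu=\frac12\{Y_\mu,\cdot\}$, the map
$$\pi=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\mathsf y_{\mu_1}\cdots\mathsf y_{\mu_n}\,\hat s_{\mu_1}\cdots\hat s_{\mu_n}$$
projects onto gauge covariant polynomials and preserves every $\hat I$. We define
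$$\mathcal F_{\mu\nu}=\pi\mathcal Q(F_{\mu\nu}),\qquad\mathcal E_\mu=\pi\mathcal Q(E_\mu).\tag{3.4}$$
The $\mathcal E_\mu$ generate $\hat I_{YM}$, and the $\xi_{\mu\nu}\mathcal F_{\mu\nu}$ generate $\hat I_{\mathfrak h}$. Under the hypothesis of (a), $\mathcal F\in\mathfrak h$ therefore implies $\mathcal E_\mu=0$.

### 3.4 The action and the holomorphic bundles

From here to the end of the section all polynomials are written in $Y$. Appendix B proves the next two lemmas, for $n\ge2$, and shows that all choices can be made real.

**Lemma 5.** *Let $J_\mu\in T^0$ be $O(d)$-covariant of degree $2n+3$, with $D_\mu J_\mu\in I_{YM}$. Then, modulo $I_{YM}$, $J_\mu$ is the Euler-Lagrange derivative of an $O(d)$-invariant lagrangian in $\mathrm{tr}\,T^0$.*

**Lemma 6.** *Let $p\ge3$, and work modulo $I_{u(p)}$. If $J_{\alpha\beta}\in T^0$ is $U(p)$-covariant of degree $2n+2$ and $D_{[\gamma}J_{\alpha\beta]}=0$, then $J_{\alpha\beta}=D_\alpha y_\beta-D_\beta y_\alpha$ for a $U(p)$-covariant $y_\alpha\in T^0$.*

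*Proof of (a).* Suppose that we have a lagrangian whose Euler-Lagrange derivative satisfies $G_\mu+\hbar^nJ_\mu\in\hat I_{YM}$. Yang-Mills does so with $n=2$. Applying $\pi$ and averaging over $O(d)$, we may take $J$ covariant.

Since $D_\mu G_\mu=0$ identically, proposition 3 shows that the leading term of $J$ is conserved modulo $I_{YM}$. Lemma 5 supplies a correction of the lagrangian that raises $n$ by one. In the limit $G_\mu\in\hat I_{YM}\subset\hat I_{\mathfrak h}$, and $G=0$ is equivalent to $\mathcal E=0$. ∎

*Proof of (b).* Suppose that $F'_{\alpha\beta}-\hbar^nJ_{\alpha\beta}\in\hat I_{u(p)}$, where again $J$ may be taken covariant. By the Bianchi identity and proposition 3, the leading term of $J$ satisfies lemma 6. The shift $A'_\alpha\to A'_\alpha-\hbar^ny_\alpha$ raises $n$ by one. We treat $A'_{\bar\alpha}$ by conjugation.

In the limit, $F'_{\alpha\beta}$ and $F'_{\bar\alpha\bar\beta}$ generate $\hat I_{u(p)}$. Together with $\mathcal F_{\alpha\bar\alpha}$ they generate $\hat I_{su(p)}$. ∎

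## 4. A test: the α′² corrections

Take $\Phi_{KZ}$, and put $\epsilon=\zeta(2)\hbar^2=(2\pi\alpha')^2/6$. We abbreviate
$$g_{\mu\nu}=D^2F_{\mu\nu}+[F_{\mu\lambda},F_{\lambda\nu}],\qquad\Sigma_{\lambda\nu,\mu}=\tfrac12(D_\lambda F_{\mu\nu}+D_\nu F_{\mu\lambda}).$$
To first order in $\epsilon$, eq. (2.5) gives
$$\begin{aligned}K_{\mu\nu}a&=\delta_{\mu\nu}a+\epsilon\big(g_{\nu\mu}a+[F_{\nu\mu},a']a''-b_\lambda(D_\lambda F_{\nu\mu})a\big)\quad\text{on }B_b,\\ \Theta_ba&=a+\epsilon\,b_\lambda\big(E_\lambda a+[X_\lambda,a']a''\big)\quad\text{from }B_b\text{ to }B_0.\end{aligned}$$
In $\Theta_b\hat X_\mu\Theta_b^{-1}$ the terms containing $a'$ cancel, as lemma 2 requires. What remains is
$$\hat s_\lambda X_\mu=\delta_{\lambda\mu}-\epsilon\big(g_{\mu\lambda}-D_\mu E_\lambda+\{X_\nu,D_\lambda F_{\mu\nu}\}\big),\qquad R_{\mu\nu}=-2\epsilon F_{\mu\nu}.$$
We may take $y_\lambda=\epsilon(E_\lambda+\frac12\{X_\kappa,F_{\kappa\lambda}\})$ and
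$$Y_\mu=X_\mu+\epsilon\Big(X_\nu g_{\mu\nu}+\tfrac14\{X_\lambda,\{X_\nu,\Sigma_{\lambda\nu,\mu}\}\}-\tfrac14\{X_\lambda,\{F_{\kappa\mu},F_{\kappa\lambda}\}\}\Big).$$
Then (3.4) becomes
$$\begin{aligned}\mathcal F_{\mu\kappa}=F_{\mu\kappa}-\frac\epsilon4\Big(&\{F_{\mu\nu},\{F_{\nu\lambda},F_{\lambda\kappa}\}\}+\{F_{\lambda\kappa},\{F_{\nu\lambda},F_{\mu\nu}\}\}\\&-2[\Sigma_{\lambda\nu,\mu},\Sigma_{\lambda\nu,\kappa}]+\{D_\nu,D_\lambda\}[F_{\mu\nu},F_{\kappa\lambda}]\Big).\end{aligned}$$
Up to terms containing $E$, the Bianchi identity reduces this to
$$\mathcal F_{\mu\kappa}=F_{\mu\kappa}-\epsilon\big(F_{\mu\nu}F_{\nu\lambda}F_{\lambda\kappa}+F_{\lambda\kappa}F_{\nu\lambda}F_{\mu\nu}\big)+\frac\epsilon8[D_\mu F_{\nu\lambda},D_\kappa F_{\nu\lambda}].$$

The redefinition $A'_\mu=A_\mu+\frac\epsilon{16}[F_{\nu\lambda},D_\mu F_{\nu\lambda}]$ trades the last term for a double commutator with $F_{\mu\kappa}$, which does not affect the condition $\mathcal F\in\mathfrak h$. Dropping primes and setting $2\pi\alpha'=1$, we find the DUY condition
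$$F_{\alpha\bar\alpha}-\tfrac16F_{\alpha\bar\beta}F_{\beta\bar\gamma}F_{\gamma\bar\alpha}-\tfrac16F_{\alpha\bar\beta}F_{\gamma\bar\alpha}F_{\beta\bar\gamma}=0.$$
This is the result of [3], including the ordering and the normalization.

## 5. All orders: the disk amplitudes

### 5.1 Plane waves

Take null momenta $k_1,\dots,k_m$. Let $\mathfrak b$ be generated by free letters $e_i$ and commuting $H_\mu$, with $[H_\mu,e_i]=k_{i\mu}e_i$. Thus $H=\partial$, and $e_i$ stands for a Chan-Paton matrix times $e^{k_i\cdot x}$. For a set $P$ of letters, $k_P$ is their total momentum. We discard every term in which a letter occurs twice, in whichever tensor slots.

Now $\mathfrak n$ is the free Lie algebra on the $e_i$. Put
$$\Omega=H_\nu\otimes H_\nu,\qquad c(H)=0,\qquad c(e_i)=-e_i\otimes k_i\cdot H.$$
Lemmas 1 and 2 hold for these data too (appendix A). Let $W_q=U(\mathfrak n)1_q$ be the module with $H1_q=q1_q$ and $\rho(1_q)=0$. For one letter,
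$$t(e1_q\otimes1_{q'})=(q+k)\cdot q'\;e1_q\otimes1_{q'}-(k\cdot q)\;1_q\otimes e1_{q'}.\tag{5.1}$$

The morphism $W_{q'+q''}\to W_{q'}\otimes W_{q''}$, together with the coefficient of $1_{q''}$, gives an invertible right operation $\kappa$. It changes the second weight from $q'+q''$ to $q'$. There are also morphisms $W_{k_j}\to W_0$, given by $v\mapsto ve_j$. We define $\Pi_{q,q'}:\langle W_q\otimes W_{q'}\rangle\to U(\mathfrak n)[[\hbar]]$ recursively by
$$\Pi(1\otimes1)=1,\qquad\Pi_{q,q'}=\Pi_{q,0}\,\kappa,\qquad\Pi_{q,0}(v\otimes v'e_j)=\Pi_{q,k_j}(v\otimes v')\,e_j.\tag{5.2}$$

**Proposition 7.** *For orderings $\sigma,\tau$ of $2,\dots,m-1$, write $\Pi_{k_1,k_m}(1\otimes e_\sigma)=\sum_\tau F_\tau^\sigma e_\tau$. The color-ordered tree amplitudes of $\mathcal L_\Phi$ are*
$$A_\Phi(1,\tau,m,m+1)=\sum_\sigma F_\tau^\sigma\,A_{YM}(1,\sigma,m,m+1).\tag{5.3}$$

*Proof.* Let $f(X_\mu)=H_\mu+\sum_i\varepsilon_{i\mu}e_i+\dots\in\mathfrak b$ be the perturbative solution of Yang-Mills [16]. Its term containing the full set $P$ of letters has a pole at $k_P^2=0$. Contracted with the last polarization, the residue is a Lie polynomial $\mathsf a$ whose coefficients are the amplitudes. Let $\mathsf a_\Phi$ be the corresponding residue for $\mathcal L_\Phi$.

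*Step 1: a solution of the deformed equations.* Appendix C constructs an element $j\in\mathfrak n\otimes\mathfrak b$ with
$$(f\otimes f)\,c(x)=c(f(x))+[\Delta f(x),j].\tag{5.4}$$
It also extends $T$ and $T_+$ to $\mathfrak b$-modules $f_*T$ and $f_*T_+$, where $f_*T=U(\mathfrak b)$ has $\rho(1)=j$. Finally, for generic $q_0$ it gives a vector $u=1_{q_0}+\dots\in W_{q_0}$. The two extensions and the map $a\mapsto f(a)u$ intertwine the operators $t$.

Let $M(q',b)$ be the quotient of $\langle f_*T\otimes W_{q'}\rangle$ at total momentum $b$. The $\hat X_\mu$ act on it. They commute with $\kappa$ and with $W_{k_j}\to W_0$.

We use $\kappa$ to identify $M(q',b)$ with $M(0,b-q')$. The maps $W_{k_j}\to W_0$ then deform right multiplication by $e_j$. Applied repeatedly to the vectors $1\otimes1$, they identify $M(0,-q_0)$ with $W_{q_0}[[\hbar]]$. Call this identification $\tilde\Pi$. It equals $\Pi$ up to terms containing $j$, which add letters.

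Under $\tilde\Pi$, the operator $\hat X_\mu$ commutes with right multiplications, so it is left multiplication by some $\mathbf X_\mu=H_\mu+\dots\in U(\mathfrak b)[[\hbar]]$. The identity $\mathcal Q(a)(\hat X)1=a$ becomes
$$\mathcal Q(a)(\mathbf X)\;\tilde\Pi(u)=\tilde\Pi\big(f(a)u\big),\qquad\tilde\Pi(u)=1+\dots\tag{5.5}$$
Taking $a=E_\mu$ shows that $\mathbf Y=Y(\mathbf X)=H+\dots$ solves the equations of $\mathcal L_\Phi$.

*Step 2: one letter.* On a single on-shell wave $Y=H+\varepsilon e$, covariance gives $\mathcal F=k\wedge\varepsilon\,e$. So $\hat I_{\mathfrak h}$ vanishes on it for $\mathfrak h=\mathbb C\,k\wedge\varepsilon$. It follows that $\mathcal Q(F)=k\wedge\varepsilon\,e\,N(H,k)$ for a scalar $N$, which by linearity does not depend on $\varepsilon$.

On one letter $\kappa$ is a scalar $\gamma$. Put $\ell=\gamma/N$. By (5.5) with $a=F$, the one-letter part of $\mathbf Y$ is $\varepsilon_ie_i\,\ell(H,k_i)$, up to gauge. The higher terms are fixed by the equations of motion, also up to gauge. Hence $\mathbf Y$ is conjugate to the perturbative solution of $\mathcal L_\Phi$ with $e_i\to e_i\ell(H,k_i)$.

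*Step 3: the residue.* Take the residue of (5.4) for $x=F$. The last term is regular, because both of its factors contain letters. Thus $c(\mathsf a)=-\mathsf a\otimes k_P\cdot H$. In other words $\mathsf a$ behaves as a single letter, and $\kappa$ multiplies it by the same function $\gamma$.

Now take the residue of (5.5) for $a=F$. Since $F$ contains at least one letter, only the top terms of $f(F)$ and $\mathbf Y$ are singular. This gives
$$\mathsf a_\Phi\big|_{e_i\to e_i\ell(H,k_i)}=\Pi_{q,0}(1\otimes\mathsf a)\,\ell(H,k_P),\tag{5.6}$$
where both sides act on $1_{q_0}$, and $q=-q_0-k_P$.

The left operation that changes $q$ commutes with the recursion (5.2). It fixes $1\otimes1$, and also its image $1\otimes\mathsf a$ under the morphism $W_{k_P}\to W_0$. We may therefore put $q=0$. Using $W_{k_i}\to W_0$ in the first slot as well gives
$$\Pi_{0,0}(1\otimes e_ie_\sigma e_j)=e_i\,\Pi_{k_i,k_j}(1\otimes e_\sigma)\,e_j.$$
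So (5.6) is (5.3), up to the factors $\ell$.

By covariance, $\ell$ is a function $\ell(x,y)$ of $x=H^2$ and $y=(H+k)^2$. Three-point amplitudes receive no corrections from order $\alpha'^2$ on, since these would contain a vanishing product $k_i\cdot k_j$. For $m=2$, eq. (5.6) therefore says $\ell(x,y)\ell(y,z)=\ell(x,z)$. The factors $\ell$ then cancel for all $m$. ∎

### 5.2 The worldsheet integrals

We now evaluate (5.2) for $\Phi_{KZ}$, using the forms of Schechtman and Varchenko [17] and the argument of [7].

Put each module at a point $z_a$ and each letter at a point $w_i$. Treat the base points as extra letters, with their weights as momenta. Let $\mathrm{KN}=\prod|w_i-w_l|^{\hbar k_i\cdot k_l}$, taken over all pairs. In each slot define
$$\omega_1=1,\qquad\omega_{e_iv}=\omega_v\sum_{l\in v}\frac{\hbar\,k_i\cdot k_l}{w_l-w_i},$$
where the sum includes the base point, and multiply over the slots.

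The diagonal action of $e_i$ becomes $-\partial/\partial w_i$ on $\mathrm{KN}\,\omega$. So for two modules at $0$ and $1$,
$$\Pi^{\rm int}_{q,q'}(v)=\sum_\tau e_\tau\int_{0<w_{\tau_1}<w_{\tau_2}<\dots<1}\mathrm{KN}\;\omega_v$$
is defined on coinvariants. We treat the exponents as independent positive parameters. Integrations by parts are done at large exponents and then continued analytically.

**Proposition 8.** *For $\Phi=\Phi_{KZ}$, one has $\Pi=\Pi^{\rm int}$.*

*Proof.* We first claim that $r_{21}$ multiplies $\omega_{v\otimes v'}$ by
$$\sum_{i\in v,\,l\in v'}k_i\cdot k_l\,\frac{z_1-w_i}{w_i-w_l}.$$
Both operations vanish for $v=1$. Both have commutator $-k_j\cdot H\otimes e_j$ with $\Delta e_j$, because $\frac{z_1-w_j}{w_j-w_i}+\frac{z_1-w_i}{w_i-w_j}=-1$. The claim follows by induction on the length of $v$. Adding $r_{12}$ and $\Omega$, we find that $t_{12}$ multiplies by $(z_1-z_2)\sum k_i\cdot k_l/(w_i-w_l)$.

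Now put $W_q,W_{q'},W_{q''}$ at $0,z,1$, and let $\Pi^z$ be the integral over $0<w_\tau<z$. Translating $z$ together with the letters in its slot leaves $\omega$ unchanged. Hence
$$\frac{d\Pi^z}{dz}=\hbar\,\Pi^z\Big(\frac{t_{12}}z+\frac{t_{23}}{z-1}\Big).$$

Take the exponents small. Every class has a representative $v_{12}\otimes1$. Rescaling $w\to zw$ shows that its leading coefficient at $z=0$ is $\Pi^{\rm int}_{q,q'}(v_{12})$. At $z=1$, the vector $v\otimes1\otimes1$ is an eigenvector of $t_{23}$, and its leading coefficient is $\Pi^{\rm int}_{q,q'+q''}(v\otimes1)$. By the definition of $\Phi_{KZ}$,
$$\Pi^{\rm int}_{q,q'+q''}=\Pi^{\rm int}_{q,q'}\,\kappa.$$

On representatives $v\otimes1$ we may let $q'\to0$. Then $v\otimes e_j\equiv-e_jv\otimes1$ has the integrand $\partial_{w_j}(\mathrm{KN}\,\omega_v)$. Its only boundary term is at $w_j=1$, and equals $\Pi^{\rm int}_{q,k_j}(v\otimes1)\,e_j$. Thus $\Pi^{\rm int}$ obeys (5.2). ∎

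Move $e_\sigma$ to the first slot, put $k=ip$, and fix $w_1=0$ and $w_m=1$. We obtain
$$F^\sigma_\tau=\int_{0<w_\tau<1}\ \prod_{i<l}|w_i-w_l|^{2\alpha'p_i\cdot p_l}\prod_{i=2}^{m-1}\sum_{l\prec i}\frac{2\alpha'p_i\cdot p_l}{w_i-w_l},$$
where $l\prec i$ means that $l$ precedes $i$ in $(1,\sigma)$. With these functions, (5.3) is the disk amplitude of Mafra, Schlotterer and Stieberger [6]. This proves (c).

## 6. The free parameters

We use the following results of Drinfeld [15]. The Grothendieck-Teichmüller Lie algebra acts on $\Phi_{KZ}$. An element $\psi$ of degree $n$ generates a family of associators
$$\Phi_{KZ}+\lambda\psi+(\text{higher degree}),\qquad\lambda\in\mathbb R.$$
For each odd $n\ge3$ there is an element $\sigma_n=\mathrm{ad}_x^{n-1}y+\dots$, where the omitted terms contain more $y$'s.

Along such a family the lagrangian is unchanged below order $\alpha'^n$. It remains to show that an amplitude changes at that order. Write $\psi=\psi_xx+\psi_yy$, and put
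$$a_i=\hbar\,k_1\cdot k_i,\qquad b_i=\hbar\,k_m\cdot k_i.$$

At four points, (5.1) gives $\delta F=a_2\,\psi_x(a_2,b_2)$, with commuting arguments. For $\psi=\sigma_n$ this is $-a_2^{n-1}b_2+O(b_2^2)$, which is not zero. This settles the odd orders.

For even $n$, take $\psi=\{\sigma_{i+1},\sigma_{l+1}\}$, with $i,l\ge2$ even and $i+l=n-2$. The bracket is
$$\{\phi,\phi'\}=[\phi,\phi']+\mathsf d_\phi\phi'-\mathsf d_{\phi'}\phi,$$
where the derivation $\mathsf d_\phi$ sends $x\mapsto0$ and $y\mapsto[y,\phi]$. Encode $(\mathrm{ad}_x^{n_1}y)(\mathrm{ad}_x^{n_2}y)$ as $u_1^{n_1}u_2^{n_2}$, and put $u_3=-u_1-u_2$. The part of $\psi$ with two $y$'s is then
$$G_{il}(u_1,u_2)=\det\begin{pmatrix}1&1&1\\u_1^i&u_2^i&u_3^i\\u_1^l&u_2^l&u_3^l\end{pmatrix}.$$
It vanishes when $u_1=0$ or $u_2=0$.

We compute the change in the five-point coefficient $F^{32}_{23}$, at $k_2\cdot k_3=0$. On one letter $\kappa$ is a scalar, so only the first $\kappa$ in (5.2) contributes to this off-diagonal entry.

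It acts on $v=e_2e_3\otimes1\otimes1$ in $\langle W_{k_1}\otimes W_0\otimes W_{k_4}\rangle$, with $x=\hbar t_{12}$ and $y=\hbar t_{23}$. We need the component in $W_{k_3}\subset W_0$. There, let $v_r$ be the vector with $e_2$ in slot $r$, so that $v_1+v_2+v_3=0$. From (2.4) and (5.1),
$$\begin{aligned}xv&=a_3v_3,&xv_2&=(a_2+a_3)v_2,&xv_3&=a_3v_3,\\ yv&=0,&yv_2&=(b_2+b_3)v_2,&yv_3&=b_3v_3-b_2v_2.\end{aligned}$$
The required change is the coefficient of $v_2$ in $\psi v$.

A word $x^{n_0}yx^{n_1}yx^{n_2}$ with $n_2\ge1$ contributes
$$-(a_2+a_3)^{n_0}\big((a_2+a_3)^{n_1}+a_3^{n_1}\big)a_3^{n_2}$$
to the $b_2b_3$ term. Words with $n_2=0$ contribute nothing. Summing over all words and subtracting those with $n_2=0$ gives
$$\delta F^{32}_{23}\big|_{b_2b_3}=-G_{il}(0,a_2)-G_{il}(a_2,0)+G_{il}(0,a_2+a_3)+G_{il}(a_2,a_3)=G_{il}(a_2,a_3).$$

The two Yang-Mills amplitudes in (5.3) are independent over functions of the Mandelstam invariants. So the amplitude changes whenever $G_{il}\ne0$, which is the case for $i\ne l$. This first happens at $n=8$, where $G_{24}$ is the Vandermonde determinant of $u_1^2,u_2^2,u_3^2$.

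By a theorem of Ihara-Takao and Goncharov [18], the $G_{il}$ with $i+l=n-2$ span a space of dimension $\lfloor(n-2)/6\rfloor$. Field redefinitions leave amplitudes unchanged, so (d) follows.

## 7. Discussion and conclusions

The recursion (3.3) deforms the Yang-Mills and BPS equations at the same time and preserves the implication between them. The open superstring effective action therefore has the BPS equations postulated in [3] to all orders, in the form stated in (a) and (b). The same two-form $\mathcal F$ gives the corrected $Spin(7)$ and $G_2$ instanton equations. For abelian fields without derivative terms, corrected equations of this kind were found in [19].

Our action has the same tree amplitudes as that of [9]. There, each interaction is reconstructed from an amplitude by subtracting exchange diagrams and lifting the remainder to a covariant expression. Here, the field equations follow off shell from the single operator (2.5), and the amplitudes are a consequence. This is what gives control over arbitrary non-abelian BPS backgrounds.

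Part (d) accounts for the parameter found at $\alpha'^3$ in [3], and is consistent with the uniqueness found at $\alpha'^4$ in [4]. The parameter at $\alpha'^8$ occurs where $\zeta(3,5)$ first enters the five-point amplitude [20]. Odd zeta values are likewise left free by recent constraints from supersymmetry and factorization [21].

One distinction matters in this comparison. The calculations in [3, 4] impose $F_{\alpha\beta}=0$ on the $O(d)$-covariant field itself, a requirement that depends on the choice of field variables, as noted in [4]. We have shown that the redefinition in (b) is $U(p)$-covariant. At order $\alpha'^2$ it can be taken $O(d)$-covariant (section 4), but we have not proved this at all orders. Thus (d) disproves uniqueness at even orders for the redefinition-invariant form of the BPS requirement. It leaves the stricter form open.

The fermionic terms are not treated here. Nor do we claim that every deformation with BPS solutions comes from an associator.

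## Appendix A. Proof of lemma 1

Equations (2.2) and (2.4) give $[t,\Delta x]=0$. The first equation in (2.4) and the cocycle rule can be written, for $x,y\in\mathfrak g$, as
$$[y_1,r_{01}]=-c(y)_{01}-[y_0,r_{01}],\qquad[c(y),\Delta x]=c([y,x])+[c(x),\Delta y].\tag{A.1}$$

Write $\mathsf c=c(x)$. The commutators of the three terms of $C$ with $x_0+x_1+x_2$ are, in order,
$$\begin{gathered}-((1\otimes c)\mathsf c)_{012}+((1\otimes c)\mathsf c)_{102}-[\mathsf c_{01},r_{12}]+[\mathsf c_{10},r_{02}],\\ (c\otimes1)\mathsf c+[\mathsf c_{01},r_{02}+r_{12}],\\ [\Omega_{01},\mathsf c_{02}]-[\mathsf c_{01}+\mathsf c_{10},r_{02}].\end{gathered}$$
The terms containing $r$ cancel in the sum, leaving
$$\Gamma(x)=(c\otimes1)\mathsf c-((1\otimes c)\mathsf c)_{012}+((1\otimes c)\mathsf c)_{102}+[\Omega_{01},\mathsf c_{02}].\tag{A.2}$$

For $x=X_\mu$, the first term is $c(F_{\mu\nu})\otimes X_\nu$. By (2.3), its three pieces cancel the other three terms. So $C$ commutes with the total action. It kills $1$, and hence vanishes on $T$ and on the submodule $T_+$.

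For $\mathfrak b$ we have $\Gamma(H)=0$. In $\Gamma(e_i)$ the middle terms vanish and the outer two cancel. So $W_q$ is a module, and so is $U(\mathfrak b)$ with $\rho(1)=0$.

Finally, (A.1) gives
$$[t_{12},r_{01}+r_{02}]=-C_{01;2}-C_{02;1}-((c\otimes1)\Omega)_{012}-((c\otimes1)\Omega)_{021}.$$
This vanishes, since $(c\otimes1)\Omega$ is antisymmetric in its last two slots. The other terms of $t_{01}+t_{02}$ act diagonally on slots 1 and 2, so they also commute with $t_{12}$. Operators in disjoint slots commute trivially. ∎

## Appendix B. The lemmas of section 3.4, and reality

*Proof of lemma 5.* Let $\mathcal A=T/I_{YM}=U(\mathfrak{ym})$, with covariant subalgebra $\mathcal A^0$. Its Hochschild homology is $HH_q=H_q(\mathfrak{ym},\mathcal A)$, taken for the adjoint action. Put $\mathsf V=\mathbb C^d$.

For $d\ge3$, Herscovich and Solotar [22] showed the following:

- $HH_q=0$ for $q>3$.
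- $HH_3=\mathbb C$, in degree 4.
- $HH_2$ consists of $\mathsf V$ in degree 3 and $\mathbb C\oplus\Lambda^2\mathsf V$ in degree 4.

For a positively graded algebra, the Connes sequence $0\to\mathbb C\to HH_0\to HH_1\to HH_2$ is exact [23]. Its middle map is the Euler-Lagrange derivative.

Tensor with $\Lambda^r\mathsf V$, so that the shifts $s$ become a differential. Keep only the $O(d)$-invariants for which the degree plus $r$ equals $2n+4\ge8$. The $\Lambda^r\mathsf V$ are inequivalent irreducible representations, so $\mathbb C$, $HH_2$ and $HH_3$ drop out. The $s$-complexes of $HH_0$ and $HH_1$ are then isomorphic. Call their cohomology $\mathcal H^r$.

By the Poincaré lemma, the double complex $C_q(\mathfrak{ym},\mathcal A)\otimes\Lambda^r\mathsf V$ computes $H_{q-r}(\mathfrak{ym},\mathcal A^0)$, which vanishes for $q<r$. Its other spectral sequence has two rows, both equal to $\mathcal H^\bullet$. The differential $\mathcal H^r\to\mathcal H^{r+2}$ between them must therefore be injective for $r\ge1$. Since $\mathcal H^r=0$ for $r>d$, all $\mathcal H^r$ with $r\ge1$ vanish.

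Consequently, in this sector the Euler-Lagrange map $H_0(\mathfrak{ym},\mathcal A^0)\to H_1(\mathfrak{ym},\mathcal A^0)$ is bijective. The first space consists of covariant lagrangians modulo $I_{YM}$ and total derivatives. The second consists of conserved covariant currents modulo the image of the linearized Yang-Mills operator. That image comes from lagrangians $\mathrm{tr}(y_\mu E_\mu)$. ∎

*Proof of lemma 6.* Write $Z_\alpha$ and $\bar Z_\alpha$ for the complex generators. The quotient $T/I_{u(p)}$ is the free product $\mathbb C[Z]*\mathbb C[\bar Z]$. As a $\mathbb C[Z]$-bimodule, it is the sum of $\mathbb C[Z]$ and a free bimodule. So in form degree below $p$, the cohomology of $\mathsf D=dz^\alpha D_\alpha$ consists of the forms with coefficients in $\mathbb C[Z]$.

We solve successively
$$J=\mathsf Dy,\qquad s_\mu y=\mathsf Dv_\mu,\qquad s_{[\mu}v_{\nu]}=0.$$
The obstructions are $U(p)$-covariant two-index tensors with values in $\mathbb C[Z]$, of degrees $2n+2$, $2n$ and $2n-2$. The last is antisymmetric. For $n\ge2$ no such tensors exist. The Poincaré lemma gives $v_\mu=s_\mu v$, and $y-\mathsf Dv$ is the required gauge covariant solution. ∎

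*Reality.* All coefficients are real, so we only need symmetry under the reversal $S$. Let $\tau$ exchange the two slots of $B_0$. It interchanges left and right operations.

Define $\sigma$ by $\sigma(w)(\hat X)1=\tau\,w(\hat X)1$. By lemma 2, $\sigma=S+O(\hbar^2)$ is an involutive anti-automorphism. It preserves every $\hat I$.

With $U=\Theta'_b\Theta_b^{-1}$, we have $\theta_b(w)=U^{-1}wU$ and $\tau U\tau=U^{-1}$. Writing $U^{-1}1=z(\hat X)1$, this gives $\sigma\theta_b=\theta_b^{-1}\,\mathrm{Ad}_z\,\sigma$. Thus $\sigma\hat s_\mu\sigma=-\hat s_\mu$ up to an inner derivation.

We can therefore average each step of sections 3.3 and 3.4 over $\sigma$. Then $\sigma Y=-Y$, the two-form $\mathcal F$ is anti-hermitian, and $\mathcal L_\Phi$ is real.

## Appendix C. Transfer to plane waves

We assume that $k_Q^2\ne0$ for every set $Q$ of at least two letters.

*The element $j$.* Consider
$$\mathsf z_\mu=(f\otimes f)c(X_\mu)-c(f(X_\mu)).$$
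By (2.3), both cocycles vanish on $E_\mu$. So $\mathsf z_\mu$ solves the Yang-Mills equation linearized around $\Delta f(X)$.

Its one-letter terms are $k_{i\mu}\,e_i\otimes\varepsilon_i\cdot H$, which are pure gauge. Any other lowest term obeys $k_Q^2\,\mathsf z=k_Q(k_Q\cdot\mathsf z)$, and is pure gauge as well. Subtracting these terms successively gives (5.4).

Put $\tilde r=r-j$ and $\tilde c(y)=c(y)+[\Delta y,j]$. A tensor that commutes with every $\Delta f(X_\mu)$ and has no letter-free term must vanish, because its lowest term carries non-zero momentum. Applied to the symmetrization of (5.4), this gives
$$\tilde\Omega:=\Omega+j_{12}+j_{21}=f(X_\nu)\otimes f(X_\nu).$$
Hence
$$t_{12}=f(X_\nu)\otimes f(X_\nu)+\tilde r_{12}+\tilde r_{21},\qquad[\tilde r,\Delta f(x)]=(f\otimes f)c(x).\tag{C.1}$$

*The modules.* Let $\tilde C$ be the expression in (2.4) formed with $\tilde r$, $\tilde c$ and $\tilde\Omega$. When $\tilde C-C$ is expanded with (A.1), all terms containing $r$ cancel. What remains is a fixed element of $\mathfrak b^{\otimes3}$ with no letter-free term. By (A.2) and (5.4), it commutes with the total action of $f(X)$. Therefore $\tilde C=C$.

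For $V=T$ or $T_+$, let $f_*V=U(\mathfrak b)\otimes_TV$. On its generators, define $\tilde r$ as the image of the coaction of $V$, and extend by the first equation in (2.4). Then $\tilde C$ vanishes on the generators, so $f_*V$ is a module. The morphisms of section 3.2 extend to these modules, and by (C.1) the maps $V\to f_*V$ intertwine $t$.

*The vector $u$.* We need $u=1_{q_0}+\dots\in W_{q_0}$ with $\tilde ru=0$. Suppose that the lowest remaining term of $\tilde ru$ is $\chi=\sum y\otimes v$, with letters $Q$, where $y$ and $v$ have momenta $k_y$ and $k_v$. Then $\tilde Cu=0$ gives
$$\sum\big(v'\otimes y\otimes v''-y\otimes v'\otimes v''+c(y)\otimes v+y\otimes k_y\cdot H\otimes v\big)=0.\tag{C.2}$$

We use two identities. First, $c$ followed by the bracket vanishes, since it is a derivation that kills the generators when $k_i^2=0$. Second, $2v'v''=(q_0^2-k_v^2)v$, by induction on the length of $v$.

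Bracketing the first two slots of (C.2) gives $2\sum[y,v']\otimes v''=-\sum k_y^2\,y\otimes v$. Letting its second slot act on its third then gives
$$\rho\Big(\sum yv\Big)=-\tfrac12\big((q_0+k_Q)^2-q_0^2\big)\,\chi .$$
For generic $q_0$, adding a multiple of $\sum yv$ to $u$ removes $\chi$. Iterating yields $u$, and by (C.1) the map $a\mapsto f(a)u$ intertwines $t$.

The terms of $j$ and $u$ with letters $Q$ depend only on subsets of $Q$. For $Q\ne P$ they are therefore regular at $k_P^2=0$, as used in section 5.1.
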